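\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{conventions}[theorem]{Conventions}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\FS}{\mathfrak S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MF}{\mathsf{MF}}
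\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Res}{Res}

\title[The Behrend function along surfaces of type $A$]{On the Behrend function of the Hilbert scheme of points\\ along surfaces of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Behrend function of $\Hilb^n(\BA^3)$ is the local weight of degree zero Donaldson--Thomas theory. It was long expected to be constant. This is now known to be false, but very few of its values other than $\pm1$ have been computed. We give a closed formula for it at every fat point lying on a surface with a singularity of type $A$, that is, whose ideal contains a function of Hessian rank at least two. This determines the function on an explicit open subset of $\Hilb^n(\BA^3)$, for every $n$. The formula pairs the character of parking functions with the weights of a representation of $\mathrm{SL}_m$, which is read off from the syzygies of the fat point on the surface.

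The proof uses linkage, torus localisation and the Lyashko--Looijenga map. As an application, we express the Donaldson--Thomas weighted count of the finite subschemes of such a surface in terms of theta functions.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Overview and aim of the paper}
Behrend \cite{Beh} attached to every scheme $Y$ of finite type over $\BC$ a constructible function $\nu_Y\colon Y(\BC)\to\BZ$, and showed that Donaldson--Thomas (DT) invariants are Euler characteristics weighted by this function. The basic moduli space of the theory is the Hilbert scheme of points
\[
H_n=\Hilb^n(\BA^3).
\]
Behrend and Fantechi \cite{BF} proved that $\nu_{H_n}$ equals $(-1)^n$ at monomial ideals. This suffices to compute the weighted Euler characteristic, but it leaves the function itself undetermined. Whether $\nu_{H_n}$ is constant is the rank one case of the open problem with which Graffeo and Ricolfi close the introduction of their study of Behrend functions \cite{GR}. Jelisiejew, Kool and Schmiermann \cite{JKS} showed that it is not.

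What remains is to say what the function is. The aim of this paper is to do so for all finite subschemes which lie on a surface with singularities of type $A$. No bound on the length is imposed, and the ideals are not required to have any symmetry. For a first example, let $\mm=(x,y,z)$. The ideal $(xy-z^2)+\mm^k$ has colength $k^2$, and we shall see that the Behrend function takes there the value
\begin{equation}\label{eq:node}
(-1)^k\cdot\frac12\left(3\binom{2k}{k}-4^k\right).
\end{equation}
For $k=1,\dots,5$, these numbers are $-1,\,1,\,2,\,-23,\,134$.

\subsection{Main results}\label{sec:main}
Let $m\ge1$. We say that a fat point $Z\subset\BA^3$ \emph{lies on an $A_{m-1}$ surface} if, in suitable formal coordinates, $\OO_Z$ is a quotient of
\[
R_m=\BC[[x,y,z]]/(xy-z^m).
\]
This holds for some $m$ precisely when the ideal of $Z$ contains a function whose Hessian at the support has rank at least $2$ (Lemma \ref{lem:open}). Up to free summands, the second syzygy module of $\OO_Z$ over $R_m$ is then a direct sum of ideals
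\[
\bigoplus_{i=1}^{m-1}(x,z^i)^{\oplus w_i}.
\]
We call $w=(w_1,\dots,w_{m-1})$ the \emph{syzygy type} of $Z$, and we attach to it the representation
\[
V_w=\bigotimes_{i=1}^{m-1}\left(\Lambda^i\BC^m\right)^{\otimes w_i}
\]
of $\mathrm{SL}_m$. The number $k=\frac1m\sum_i iw_i$ is an integer, so the weights of $V_w$ lie in the root lattice $\{D\in\BZ^m\mid \sum_jD_j=0\}$.

For a permutation $\sigma\in\FS_m$, let $c(\sigma)$ be its number of cycles, fixed points included. Let $N_w(\sigma)$ be the number of weights of $V_w$, counted with multiplicity, whose entries add up to zero on each cycle of $\sigma$. Concretely, if the cycles have lengths $\ell_1,\dots,\ell_r$, then $N_w(\sigma)$ is the coefficient of $(t_1^{\ell_1}\cdots t_r^{\ell_r})^k$ in $\prod_i e_i^{w_i}$, where the elementary symmetric polynomials $e_i$ are evaluated on the list in which $t_j$ appears $\ell_j$ times.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
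Let $Z\subset \BA^3$ be a fat point of length $n$ lying on an $A_{m-1}$ surface, with syzygy type $w$. Then
\[
(-1)^n\,\nu_{H_n}(Z)=\frac1{m!}\sum_{\sigma\in\FS_m}\sgn(\sigma)\,(m+1)^{c(\sigma)-1}\,N_w(\sigma).
\]
\end{thm}

The class function $\sgn(\sigma)(m+1)^{c(\sigma)-1}$ is the character of $\FS_m$ on parking functions, twisted by the sign; see \cite{Hai}. The Behrend function is multiplicative over the points of the support, so Theorem \ref{thm:A} computes it on an open subset of $H_n$. It also computes it at every fat point linked to one of the above (Proposition \ref{prop:link}).

The formula shows that the once expected value $(-1)^n$ is exceptional on every singular surface of type $A$.

\begin{thm}[Theorem \ref{thm:asym}]\label{thm:B}
Fix $m\ge2$. Every $w\in\BZ_{\ge0}^{m-1}$ with $m\mid\sum_iiw_i$ is the syzygy type of a fat point $Z$ on an $A_{m-1}$ surface. If $n$ denotes the length of $Z$, then
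\[
(-1)^n\,\nu_{H_n}(Z)\;\sim\;\frac{(-1)^{m-1}}{m}\prod_{i=1}^{m-1}\binom mi^{w_i}\qquad\text{as }\sum_iw_i\to\infty.
\]
In particular, $\nu_{H_n}(Z)=\pm1$ holds for only finitely many syzygy types.
\end{thm}

The values can also be summed. Let $X_m\subset\BA^3$ be the surface $xy=z^m$, and let
\[
\Theta_\ell(t)=\sum_{D\in\BZ^\ell,\ \sum_j D_j=0}t^{(D_1^2+\dots+D_\ell^2)/2}
\]
be the theta series of the root lattice $A_{\ell-1}$. We write $\chi(\Hilb^n(X_m),\nu_{H_n})$ for the Euler characteristic of $\Hilb^n(X_m)$ weighted by the Behrend function of the ambient scheme $H_n$. This is the part of the DT invariant of $\BA^3$ carried by subschemes of $X_m$.

\begin{thm}[Theorem \ref{thm:theta}]\label{thm:C}
For every $m\ge1$, one has
\[
\sum_{n\ge0}\chi\bigl(\Hilb^n(X_m),\nu_{H_n}\bigr)(-t)^n
=\frac{[u^m]\exp\left((m+1)\sum_{\ell\ge1}(-1)^{\ell-1}\Theta_\ell(t)\,u^\ell/\ell\right)}{(m+1)\prod_{a\ge1}(1-t^a)^m},
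\]
where $[u^m]$ extracts the coefficient of $u^m$.
\end{thm}

\subsection{Earlier computations in DT theory}
Graffeo and Ricolfi \cite{GR} computed the Behrend functions of many planar fat points, viewed as schemes in their own right. Their formulas were extended to all monomial fat points by Polini, Sammartano and Ulrich \cite{PSU}. In the present paper a fat point is instead a point of a moduli space, whose Behrend function we compute.

The constancy conjecture for $\nu_{H_n}$ is discussed in \cite{Ric}. The counterexample of \cite{JKS} has value $-(-1)^n$. It grew out of the counterexample of Giovenzana, Giovenzana, Graffeo and Lella \cite{GGGL} to the parity conjecture for tangent spaces.

The closest earlier work is due to Jiang \cite{Jia}. He proves formulas for $\nu_{H_n}$ at points where the second, third or fourth power of the local monodromy is unipotent. In the first case the value is the sign given by the dimension of the tangent space. In the other two it is expressed through the Euler characteristic of the complement of a cubic or of a quartic. He finds the value $2$ at a fat point of length $9$ and the value $3$ at one of length $12$. As far as we know, these are the only values different from $\pm1$ at fat points in the literature. Both are cases of Theorem \ref{thm:A}; see Examples \ref{ex:node} and \ref{ex:12}.

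The \emph{unweighted} Euler characteristics of $\Hilb^n(X_m)$ are known to be given by a theta function specialised at a root of unity. See Gyenge--N\'emethi--Szendr\H{o}i \cite{GNS} and the references there, and Nakajima \cite{Nak} for all Kleinian singularities. Theorem \ref{thm:C} is the DT counterpart of that formula.

Several of our tools are borrowed. The compatibility of linkage with deformations goes back to Buchweitz \cite{Buc}, and linkage is used to study $H_n$ in \cite{JRS}. Localising a Milnor fibre by a circle action is the method of \cite{BF}. Potentials given by the trace of a primitive of $p$ are familiar from the physics of branes on $xy=p(z)$ and related geometries; see for instance \cite{CKV}.

\subsection{Organisation of the paper}
Section \ref{sec:background} states the results that we quote. In Section \ref{sec:linkage} we show that the value to be computed depends only on the syzygy type. In Section \ref{sec:staircases} we realise every syzygy type by an explicit ideal, which we call a staircase, and we compute the Behrend function there; this proves Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:applications}. Section \ref{sec:DE} explains why the method does not reach the other Kleinian singularities.

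\begin{conventions}
The ground field is $\BC$. A \emph{fat point} is a finite subscheme of $\BA^3$ supported at one point, which we take to be the origin. The letter $B$ denotes a local artinian $\BC$-algebra with residue field $\BC$. We write $\int h\,d\chi$ for the integral of a constructible function with respect to the Euler characteristic, and we use freely that it can be computed along the fibres of a morphism. The affine space of monic polynomials of degree $d$ in $z$ is denoted $\CP_d$.
\end{conventions}

\section{Background material}\label{sec:background}

\subsection{The Behrend function and Milnor fibres}
Let $W$ be a regular function on a smooth variety $U$, and let $o$ be a point of its critical scheme $\Crit(W)$. We denote by $\MF_{W,o}$ the Milnor fibre, which is empty if $W$ is constant, and we put
\[
e(W,o)=1-\chi(\MF_{W,o}).
\]

\begin{prop}[{\cite[\S\,1]{Beh}}]\label{prop:behrend}
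The Behrend function has the following properties.
\begin{enumerate}
\item If $\widehat\OO_{Y,o}\cong\widehat\OO_{Y',o'}[[t_1,\dots,t_d]]$, then $\nu_Y(o)=(-1)^d\nu_{Y'}(o')$.
\item One has $\nu_{Y\times Y'}(o,o')=\nu_Y(o)\nu_{Y'}(o')$.
\item One has $\nu_{\Crit(W)}(o)=(-1)^{\dim U}e(W,o)$.
\end{enumerate}
\end{prop}

Property (1) is proved in \cite{Beh} for smooth morphisms. The version above follows, because isomorphic complete local rings come from a common \'etale neighbourhood \cite[Cor.~2.6]{Art}.

\begin{lemma}\label{lem:localisation}
Suppose that $G=\BC^\times$ acts on $U$, preserving $W$ and fixing $o$. Then $\Crit(W)^G=\Crit(W|_{U^G})$ as schemes, and $e(W,o)=e(W|_{U^G},o)$.
\end{lemma}

\begin{proof}
Near a fixed point, choose holomorphic coordinates in which the unit circle of $G$ acts diagonally. The derivative of $W$ with respect to a coordinate of nonzero weight has nonzero weight, so it vanishes on $U^G$. This proves the first claim.

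The Milnor fibre in a small closed ball around $o$ is a compact manifold with boundary on which the circle acts. Its Euler characteristic equals that of the fixed locus, which is the Milnor fibre of $W|_{U^G}$.
\end{proof}

\subsection{The Hilbert scheme as a critical locus}\label{sec:critical}
Let $E$ be a vector space of dimension $n$. Consider the quadruples $(T_1,T_2,T_3,v)\in\End(E)^3\times E$ such that $v$ generates $E$ under the $T_i$. The group $\mathrm{GL}(E)$ acts freely on them, with smooth quotient $U_n$ of dimension $2n^2+n$. As a scheme, $H_n$ is the critical locus of
\[
W_n=\Tr\bigl(T_1[T_2,T_3]\bigr)\colon U_n\to\BC,
\]
see for instance \cite[\S\,3]{JKS}. For a finite subscheme $Z\subset\BA^3$ of length $n$, we set
\[
\varepsilon(Z)=(-1)^n\nu_{H_n}(Z)=e(W_n,Z).
\]
By Proposition \ref{prop:behrend}, the number $\varepsilon(Z)$ is multiplicative under disjoint unions, and for a fat point it is unchanged by formal changes of coordinates.

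\subsection{Surfaces of type $A$ and their modules}

\begin{lemma}\label{lem:open}
A fat point lies on an $A_{m-1}$ surface for some $m\ge1$ if and only if its ideal $I$ contains a function whose Hessian at the origin has rank at least $2$. The finite subschemes all of whose connected components have this property form an open subset of $H_n$.
\end{lemma}

\begin{proof}
If $I\not\subset\mm^2$, both conditions hold, with $m=1$. Suppose that $I\subset\mm^2$. The Hessian rank of an element of $I$ is then independent of the coordinates, and it is at least $2$ for $xy-z^m$. Conversely, by the splitting lemma, an element of $I$ of Hessian rank at least $2$ takes the form $xy-g(z)$. Adding a high power of $z$, which lies in $I$, we may assume $g\neq0$. A change of the coordinate $z$ then gives $g=z^m$.

Finally, a function vanishing on a subscheme can be deformed along with the subscheme, and the rank of a matrix is lower semicontinuous. This gives openness.
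\end{proof}

We identify $R_m$ with a subring of $\BC[[s,t]]$ by means of $x=s^m$, $y=t^m$, $z=st$. It is a normal Gorenstein domain of dimension $2$. For $0\le i\le m$, put
\[
L_i=(x,z^i)=R_m\cap s^i\BC[[s,t]].
\]
The modules $L_0$ and $L_m$ are free. Every maximal Cohen--Macaulay $R_m$-module is a direct sum of copies of $L_0,\dots,L_{m-1}$, with uniquely determined multiplicities \cite[Ch.~10]{Yos}. The class of $L_i$ in the divisor class group $\BZ/m$ is $i$.

\begin{definition}
Let $\OO_Z=R_m/K$ have finite length, and let $\Omega K$ be the kernel of a surjection from a free module of finite rank onto $K$. It is maximal Cohen--Macaulay, and it is well defined up to free summands. The \emph{syzygy type} of $Z$ is the list $w=(w_1,\dots,w_{m-1})$ of the multiplicities of $L_1,\dots,L_{m-1}$ in $\Omega K$.
\end{definition}

The ideal $K$ agrees with $R_m$ in codimension one, so the determinant of $\Omega K$ is trivial. Hence $m$ divides $\sum_iiw_i$. The syzygy type depends on the presentation of $\OO_Z$ as a quotient of $R_m$, and our results hold for any choice.

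Two ideals $K,K'\subset R_m$ of finite colength are \emph{linked} if $K'=(g_1,g_2):K$ for a regular sequence $g_1,g_2\in K$. The following is one direction of Rao's correspondence \cite{Rao}, in the local form proved by Herzog and K\"uhl for normal Gorenstein local domains with infinite residue field.

\begin{theorem}[{\cite[\S\,2]{HK}}]\label{thm:rao}
Let $K,K'\subset R_m$ be proper ideals of finite colength. If $\Omega K$ and $\Omega K'$ are isomorphic up to free summands, then $K$ and $K'$ are joined by a chain of links of even length.
\end{theorem}

In \cite{HK} the invariant of $K$ is the module $M$ in a Bourbaki sequence $0\to F\to M\to K\to0$, where $F$ is free and $M$ is maximal Cohen--Macaulay. The two formulations agree. Indeed, up to free summands one has $\Omega M\cong\Omega K$, and over a Gorenstein ring $\Omega M$ determines $M$.

\subsection{Critical values of polynomials}
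For a polynomial $F$ on $\BA^d$, let $\mu(F)$ be the dimension of its Jacobian algebra. Let $\mu_c(F)$ be the sum of the Milnor numbers of the critical points on $F^{-1}(c)$.

\begin{theorem}[{\cite[Thm.~1.2 and Prop.~3.1]{Bro}}]\label{thm:broughton}
Suppose that $\mu(F)<\infty$ and that $\mu(F+\lambda)=\mu(F)$ for all sufficiently small linear forms $\lambda$. Then each fibre $F^{-1}(c)$ is homotopy equivalent to a bouquet of $\mu(F)-\mu_c(F)$ spheres of dimension $d-1$.
\end{theorem}

A polynomial of degree $d$ in one variable is \emph{centred} if its coefficient in degree $d-1$ vanishes. The \emph{Lyashko--Looijenga map} sends a monic centred polynomial of degree $m+1$ to the multiset of its values at the $m$ roots of its derivative, counted with multiplicity.

\begin{theorem}\label{thm:LL}
Over a multiset whose distinct elements have multiplicities $k_1,\dots,k_r$, the fibre of the Lyashko--Looijenga map consists of exactly
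\[
\frac1{m+1}\prod_{i=1}^r\binom{m+1}{k_i}
\]
polynomials.
\end{theorem}

This combines two classical facts. First, by the Riemann existence theorem, the fibre is in bijection with the factorisations of a fixed $(m+1)$-cycle as $\sigma_1\cdots\sigma_r$, where $\sigma_i$ is a product of $k_i$ transpositions; see \cite[Ch.~5]{LZ} and \cite[Thm.~7.20]{Bes}. Second, these factorisations correspond to chains of noncrossing partitions with prescribed ranks, which were counted by Edelman \cite[Thm.~3.2]{Ede}.

\section{Behrend functions and linkage}\label{sec:linkage}

\begin{prop}\label{prop:link}
Let $J=(g_1,g_2,g_3)\subset I$ be ideals of finite colength in $\BC[[x,y,z]]$, and put $I'=J:I$. If $Z$ and $Z'$ are the subschemes defined by $I$ and $I'$, then $\varepsilon(Z)=\varepsilon(Z')$.
\end{prop}

\begin{proof}
Let $n$ and $n'$ be the lengths of $Z$ and $Z'$. The complete intersection $Y=V(J)$ has length $n+n'$. We consider the functors of embedded deformations over local artinian algebras $B$. They are prorepresented by the complete local rings of the Hilbert schemes and of the nested Hilbert schemes.

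The deformations of $Y$ are exactly the subschemes cut out by lifts of $g_1,g_2,g_3$. Let $B'\to B$ be a surjection, let $Z_B\subset Y_B$ be a deformation of the pair, and let $Z_{B'}$ extend $Z_B$. The ideal of $Z_{B'}$ surjects onto that of $Z_B$. Hence the three equations of $Y_B$ lift to the ideal of $Z_{B'}$, and the lifts define an extension of $Y_B$ containing $Z_{B'}$. So the forgetful map $\Def(Z\subset Y)\to\Def(Z)$ is formally smooth. Its relative tangent space is
\[
\Hom(J,I/J)\cong(I/J)^{\oplus3},
\]
of dimension $3n'$. In the same way, $\Def(Z'\subset Y)\to\Def(Z')$ is formally smooth of relative dimension $3n$.

Since $\OO_Y$ is Gorenstein, there is a $B$-linear form $\tau$ on $\OO_{Y_B}$ for which the pairing $(a,b)\mapsto\tau(ab)$ is perfect. The annihilator of an ideal of $\OO_{Y_B}$ is its orthogonal complement under this pairing. Taking annihilators is therefore an involution on the set of ideals with $B$-flat quotient, and it commutes with base change. We obtain $\Def(Z\subset Y)\cong\Def(Z'\subset Y)$, that is,
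\[
\widehat\OO_{H_n,Z}[[t_1,\dots,t_{3n'}]]\cong\widehat\OO_{H_{n'},Z'}[[t_1,\dots,t_{3n}]].
\]
Proposition \ref{prop:behrend} gives $(-1)^{n'}\nu_{H_n}(Z)=(-1)^n\nu_{H_{n'}}(Z')$. Multiplying by $(-1)^{n+n'}$ concludes the proof.
\end{proof}

\begin{corollary}\label{cor:type}
For a fat point $Z$ lying on an $A_{m-1}$ surface, the number $\varepsilon(Z)$ depends only on $m$ and on the syzygy type of $Z$.
\end{corollary}

\begin{proof}
A link by $(g_1,g_2)$ in $R_m$ is a link by $(xy-z^m,g_1,g_2)$ in $\BC[[x,y,z]]$. Apply Theorem \ref{thm:rao} and Proposition \ref{prop:link}.
\end{proof}

\section{Staircases and their Behrend functions}\label{sec:staircases}

Throughout this section $m\ge1$ is fixed.

\subsection{Staircases and their syzygies}

\begin{definition}
Let $q=(q_1,q_2,\dots)$ and $q'=(q'_1,q'_2,\dots)$ be finitely supported sequences of integers in $[0,m]$, with the same sum $N$. For $a\ge0$, put $d_a=\sum_{b>a}q_b$ and $d'_a=\sum_{b>a}q'_b$. The \emph{staircase} $Z_{q,q'}$ is the subscheme defined by the ideal
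\[
(xy-z^m)+\bigl(x^az^{d_a},\ y^az^{d'_a}\bigm| a\ge0\bigr)\subset\BC[x,y,z].
\]
\end{definition}

The coordinate ring of $X_m$ is a free $\BC[z]$-module with basis $1,x^a,y^a$, where $a\ge1$. The conditions $0\le q_a,q'_a\le m$ say exactly that the $\BC[z]$-span of the monomials $x^az^{d_a}$ and $y^az^{d'_a}$ is an ideal. Thus the staircases are precisely the finite subschemes of the toric surface $X_m$ that are invariant under its torus. The length of $Z_{q,q'}$ is
\begin{equation}\label{eq:length}
n=N+\sum_{a\ge1}(d_a+d'_a)=\sum_{a\ge1}\left(a-\tfrac12\right)(q_a+q'_a).
\end{equation}
When $N>m$, the ideal of a staircase is not a monomial ideal of $\BC[x,y,z]$.

\begin{lemma}\label{lem:syzygies}
The syzygy type of $Z_{q,q'}$ is given by
\[
w_i=\#\{a\mid q_a=m-i\}+\#\{a\mid q'_a=i\},\qquad 1\le i\le m-1.
\]
Every $w\in\BZ_{\ge0}^{m-1}$ with $m\mid\sum_iiw_i$ is the syzygy type of a nonempty staircase.
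\end{lemma}

\begin{proof}
Choose $r$ with $d_r=d'_r=0$. For $0\le a\le r$, put $g_a=x^az^{d_a}$ and $g_{-a}=y^az^{d'_a}$. These monomials generate the ideal $K\subset R_m$ of the staircase. For $1\le a\le r$, we have
\[
g_a/g_{a-1}=s^{m-q_a}t^{-q_a},\qquad g_{-a+1}/g_{-a}=s^{q'_a}t^{q'_a-m}.
\]
So along $g_{-r},\dots,g_r$ the exponent of $s$ is nondecreasing and the exponent of $t$ is nonincreasing. Consequently, the indices of the $g_a$ that divide a given monomial of $R_m$ form an interval. Checking one monomial at a time, we see that the sequence
\[
0\to\bigoplus_{-r<a\le r}(R_mg_{a-1}\cap R_mg_a)\to\bigoplus_{-r\le a\le r}R_mg_a\to K\to0
\]
is exact, where the first map sends $h$ in the $a$-th summand to $(h,-h)$ in positions $a-1$ and $a$. Moreover, for $1\le a\le r$,
\[
R_mg_{a-1}\cap R_mg_a=g_{a-1}L_{m-q_a},\qquad R_mg_{-a}\cap R_mg_{-a+1}=g_{-a}L_{q'_a}.
\]
This proves the first claim.

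Given $w$ with $\sum_iiw_i=km$, let $q'$ consist of $w_i$ entries equal to $i$ for each $i$, followed by one entry $m$. Let $q$ consist of $k+1$ entries equal to $m$. Then $Z_{q,q'}$ is nonempty and has syzygy type $w$.
\end{proof}

Consider all choices of subsets $S_a,S'_a\subset\{1,\dots,m\}$ with $|S_a|=q_a$ and $|S'_a|=q'_a$. Each choice gives a vector $D\in\BZ^m$ with entries
\begin{equation}\label{eq:D}
D_j=\#\{a\mid j\in S_a\}-\#\{a\mid j\in S'_a\}.
\end{equation}
We denote by $\CD_{q,q'}$ the multiset of these vectors. It is $\FS_m$-invariant, and each of its elements satisfies $\sum_jD_j=0$. It is the multiset of weights of $\bigotimes_a\Lambda^{q_a}\BC^m\otimes(\Lambda^{q'_a}\BC^m)^*$. By Lemma \ref{lem:syzygies}, this representation of $\mathrm{SL}_m$ is the dual of $V_w$, where $w$ is the syzygy type of $Z_{q,q'}$. Hence
\begin{equation}\label{eq:N}
N_w(\sigma)=\#\bigl\{D\in\CD_{q,q'}\bigm| D\text{ adds up to zero on each cycle of }\sigma\bigr\}.
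\end{equation}

\subsection{A potential for a staircase}
For a monic polynomial $Q$ and a polynomial $h$ with coefficients in some ring, let $\Tr_Qh$ be the trace of multiplication by $h$ modulo $Q$. Over $\BC$, this is the sum of the values of $h$ at the roots of $Q$. For $p\in\CP_m$, let $P$ denote the primitive of $p$ with $P(0)=0$. Put
\[
\CQ=\prod_a\CP_{q_a}\times\prod_a\CP_{q'_a}\cong\BA^{2N},
\]
and define a polynomial function $\Phi\colon\CP_m\times\CQ\to\BC$ by
\[
\Phi(p,Q,Q')=\sum_a\Tr_{Q_a}P-\sum_a\Tr_{Q'_a}P.
\]
We write $\Phi_p$ for its restriction to $\{p\}\times\CQ$. We denote by $o\in\CP_m\times\CQ$ the origin, where all the polynomials are powers of $z$.

\begin{lemma}\label{lem:crit}
The derivatives of $\Phi$ along $\CQ$ cut out the scheme on which every $Q_a$ and every $Q'_a$ divides $p$. Inside this scheme, $\Crit(\Phi)$ is cut out by the equation $\prod_aQ_a=\prod_aQ'_a$.
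\end{lemma}

\begin{proof}
Let $\delta$ be a polynomial of degree less than $\deg Q$. The derivative of $\Tr_QP$ with respect to $Q$, in the direction $\delta$, is
\[
-\sum\Res\frac{p\,\delta}{Q}\,dz,
\]
the sum being over the finite poles. It suffices to check this when $Q$ has simple roots, and then a root $\alpha$ moves by $-\delta(\alpha)/\frac{dQ}{dz}(\alpha)$. Over any base ring, the residue pairing on polynomials modulo $Q$ is perfect. So all these derivatives vanish if and only if $Q$ divides $p$.

Now assume these divisibilities, over an arbitrary $\BC$-algebra. Put $A=\prod_aQ_a$ and $A'=\prod_aQ'_a$, and consider the linear form
\[
h\longmapsto\sum_a\Tr_{Q_a}h-\sum_a\Tr_{Q'_a}h=\Tr_Ah-\Tr_{A'}h.
\]
It kills $1$ and all multiples of $p$. The derivatives of $\Phi$ along $\CP_m$ vanish if and only if it also kills $z,\dots,z^m$, hence if and only if it is zero. By Newton's identities, this is equivalent to $A=A'$.
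\end{proof}

\begin{prop}\label{prop:potential}
For a nonempty staircase $Z=Z_{q,q'}$, one has $\varepsilon(Z)=e(\Phi,o)$.
\end{prop}

\begin{proof}
Let $G=\BC^\times$ act on $x,y,z$ with weights $1,-1,0$. The induced action on $U_n$ preserves $W_n$ and fixes $Z$.

\smallskip
\textbf{Step 1.} We pass to the fixed locus. Write $E=\OO_Z=\bigoplus_{a\in\BZ}E_a$ for the weight decomposition, so that $\dim E_0=N$. The tangent space to $U_n$ at $Z$ is the quotient of $\End(E)^3\oplus E$ by $\End(E)$. In its $G$-invariant part, the contribution of $T_3$ cancels that of $\End(E)$, and we get
\[
\dim_ZU_n^G=N+2\sum_a\dim E_a\cdot\dim E_{a+1}.
\]
Lemma \ref{lem:localisation} and Proposition \ref{prop:behrend} give
\begin{equation}\label{eq:fixed}
\varepsilon(Z)=e\bigl(W_n|_{U_n^G},Z\bigr)=(-1)^N\nu_{H_n^G}(Z).
\end{equation}

\smallskip
\textbf{Step 2.} We claim that the $G$-invariant deformations of $Z$ over $B$ correspond, naturally in $B$, to the following data:
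\begin{itemize}
\item[(i)] monic lifts $Q_a,Q'_a\in B[z]$ of $z^{q_a},z^{q'_a}$, with a common product $A=\prod_aQ_a=\prod_aQ'_a$;
\item[(ii)] an element $\bar g\in B[z]/(A)$ which lifts the class of $z^m$ and vanishes modulo every $Q_a$ and every $Q'_a$.
\end{itemize}

Take such a deformation. For $a\ge0$, the weight $a$ part of its coordinate ring is free of rank $d_a$ over $B$. By Nakayama's lemma, the elements $x^az^j$ with $j<d_a$ form a basis. So this part equals $x^a\cdot B[z]/(A_a)$ for a unique monic lift $A_a$ of $z^{d_a}$. In the same way, the weight $-a$ part is $y^a\cdot B[z]/(A'_a)$, and $A_0=A'_0$. Call this polynomial $A$.

Multiplication by $x$ shows that $A_a$ divides $A_{a-1}$, and we put $Q_a=A_{a-1}/A_a$. Let $\bar g\in B[z]/(A)$ be the class of $xy$. Multiplying the relation $x^aA_a=0$ by $y$, we find that $A_{a-1}$ divides $\bar gA_a$. Hence $\bar g$ vanishes modulo $Q_a$. The polynomials $Q'_a$ are treated symmetrically.

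Conversely, given (i) and (ii), represent $\bar g$ by some $g\in B[z]$ lifting $z^m$. Put $A_a=\prod_{b>a}Q_b$ and $A'_a=\prod_{b>a}Q'_b$. The ring $B[x,y,z]/(xy-g)$ is free over $B[z]$ with basis $1,x^a,y^a$. The divisibility conditions say that the $B[z]$-span of the elements $x^aA_a$ and $y^aA'_a$ is an ideal. The quotient is a free $B$-module, does not depend on the choice of $g$, and is a $G$-invariant deformation of $\OO_Z$. The two constructions are mutually inverse, which proves the claim.

\smallskip
\textbf{Step 3.} Fix $M>\max(N,m)$. Let $\mathcal F(B)$ be the set of data (i) together with a lift $g\in B[z]$ of $z^m$, of degree less than $M$, which is divisible by every $Q_a$ and every $Q'_a$. We describe the functor $\mathcal F$ in two ways.

Divide $g$ by $A$. The remainder gives an element as in (ii), and the quotient contributes $M-N$ free parameters. So $\mathcal F$ is prorepresented by
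\[
\widehat\OO_{H_n^G,Z}[[t_1,\dots,t_{M-N}]].
\]
On the other hand, by Weierstrass preparation, $g$ factors uniquely as $g=pu$. Here $p$ is a monic lift of $z^m$, and $u$ is a lift of $1$ of degree less than $M-m$. As $u$ is a unit of $B[z]$, the polynomials $g$ and $p$ have the same divisors. By Lemma \ref{lem:crit}, the functor $\mathcal F$ is also prorepresented by
\[
\widehat\OO_{\Crit(\Phi),o}[[t_1,\dots,t_{M-m}]].
\]
Since $\CP_m\times\CQ$ has dimension $m+2N$, Proposition \ref{prop:behrend} yields
\[
(-1)^N\nu_{H_n^G}(Z)=(-1)^m\nu_{\Crit(\Phi)}(o)=e(\Phi,o).
\]
Together with \eqref{eq:fixed}, this proves the proposition.
\end{proof}

The singularity of $\Phi$ is not isolated, but each $\Phi_p$ has only finitely many critical points. We use this to compute $e(\Phi,o)$ one value of $p$ at a time. If $p$ has roots $z_1,\dots,z_m$, listed with multiplicity, we put
\[
v(p)=(P(z_1),\dots,P(z_m))\in\BC^m.
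\]
This vector is well defined up to permutation. We also introduce the $\FS_m$-invariant constructible function
\[
\gamma\colon\BC^m\to\BZ,\qquad\gamma(v)=\#\{D\in\CD_{q,q'}\mid D\cdot v\neq1\}.
\]

\begin{prop}\label{prop:integral}
For a nonempty staircase, one has
\[
\varepsilon(Z_{q,q'})=\int_{\CP_m}\gamma(v(p))\,d\chi.
\]
\end{prop}

\begin{proof}
In each $\CP_d$, give weight $j$ to the coefficient of $z^{d-j}$. All coordinates of $\CP_m\times\CQ$ then have weights between $1$ and $m$, and $\Phi$ is homogeneous of weight $m+1$. Its Milnor fibre at $o$ is therefore homotopy equivalent to $\Phi^{-1}(1)$; see \cite[Ch.~3, \S\,1]{Dim}. By Proposition \ref{prop:potential},
\begin{equation}\label{eq:fubini}
\varepsilon(Z_{q,q'})=1-\chi(\Phi^{-1}(1))=\int_{\CP_m}\bigl(1-\chi(\Phi_p^{-1}(1))\bigr)\,d\chi.
\end{equation}

By Lemma \ref{lem:crit}, the weighted homogeneous polynomial $\Phi_{z^m}$ has a single critical point, so its partial derivatives form a regular sequence. For every $p$ and every linear form $\lambda$ on $\CQ$, the polynomial $\Phi_p+\lambda$ differs from $\Phi_{z^m}$ by terms of weight at most $m$. Its Jacobian algebra, filtered by weight, thus has the Jacobian algebra of $\Phi_{z^m}$ as associated graded algebra. Hence $\mu(\Phi_p+\lambda)$ is finite and independent of $p$ and $\lambda$. Since $\dim\CQ$ is even, Theorem \ref{thm:broughton} gives
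\begin{equation}\label{eq:fibre}
1-\chi(\Phi_p^{-1}(1))=\mu(\Phi_p)-\mu_1(\Phi_p).
\end{equation}

The same argument shows that the Jacobian algebras of the $\Phi_p$ form a vector bundle over $\CP_m$, a basis being given by a monomial basis at $p=z^m$. If $p$ has distinct roots, then by Lemma \ref{lem:crit} and Hensel's lemma the critical scheme of $\Phi_p$ is reduced. Its points are
\[
Q_a=\prod_{j\in S_a}(z-z_j),\qquad Q'_a=\prod_{j\in S'_a}(z-z_j),
\]
and the value of $\Phi_p$ at such a point is $D\cdot v(p)$, with $D$ as in \eqref{eq:D}. So multiplication by $\Phi_p$ on the Jacobian algebra has characteristic polynomial
\[
\prod_{D\in\CD_{q,q'}}\bigl(T-D\cdot v(p)\bigr).
\]
By continuity this holds for every $p$. The multiplicity of the root $T=1$ is $\mu_1(\Phi_p)$, so the right hand side of \eqref{eq:fibre} equals $\gamma(v(p))$. It remains to substitute into \eqref{eq:fubini}.
\end{proof}

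Every $D\in\CD_{q,q'}$ has sum zero, so $\gamma$ is unchanged when the same constant is added to all entries of $v$. It follows that $\gamma(v(p))$ is invariant under the translations $p(z)\mapsto p(z+b)$. We may therefore take the integral in Proposition \ref{prop:integral} over centred polynomials only.

\subsection{The key example}

\begin{example}\label{ex:node}
Let $m=2$ and $q=q'=(1,\dots,1)$, with $k$ entries. The staircase is defined by $(xy-z^2)+\mm^k$ and has length $k^2$. The multiset $\CD_{q,q'}$ has $4^k$ elements. They have the form $(d,-d)$, and $\binom{2k}{k}$ of them are zero.

For $p=z^2-a^2$, we have $v(p)=(-2a^3/3,\,2a^3/3)$, so $D\cdot v(p)=-4da^3/3$. Group the nonzero $D$ into opposite pairs. For each pair there are exactly three values of $a^2$ at which one of its two members satisfies $D\cdot v(p)=1$. Hence
\[
\varepsilon(Z_{q,q'})=4^k-\frac32\left(4^k-\binom{2k}k\right),
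\]
which gives \eqref{eq:node}. For $k=3$ we recover the value $\nu_{H_9}=2$ found in \cite{Jia}.
\end{example}

\subsection{The general formula}

\begin{theorem}\label{thm:main}
Let $Z$ be a fat point lying on an $A_{m-1}$ surface, with syzygy type $w$. Then
\[
\varepsilon(Z)=\frac1{m!}\sum_{\sigma\in\FS_m}\sgn(\sigma)\,(m+1)^{c(\sigma)-1}\,N_w(\sigma).
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:type} and Lemma \ref{lem:syzygies}, we may assume that $Z=Z_{q,q'}$ is a nonempty staircase.

The map $(p,b)\mapsto(m+1)(P+b)$ identifies the pairs consisting of a centred $p\in\CP_m$ and a constant $b\in\BC$ with the monic centred polynomials of degree $m+1$. The critical values of $P+b$ are the entries of $v(p)+(b,\dots,b)$, and the value of $\gamma$ on this vector does not depend on $b$. Since $\chi(\BC)=1$, we may integrate over $b$ as well in Proposition \ref{prop:integral}, and then push forward to the space of critical values. We obtain
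\[
\varepsilon(Z)=\int_{\BC^m/\FS_m}\rho\,\gamma\,d\chi=\frac1{m!}\int_{\BC^m}|\Stab(v)|\,\rho(v)\,\gamma(v)\,d\chi,
\]
where $\rho(v)$ is the number of pairs $(p,b)$ over the multiset $v$.

Let the distinct entries of $v$ have multiplicities $k_1,\dots,k_r$, so that $\Stab(v)\cong\prod_i\FS_{k_i}$. By Theorem \ref{thm:LL}, we have $\rho(v)=\frac1{m+1}\prod_i\binom{m+1}{k_i}$. Recall the identity
\begin{equation}\label{eq:stirling}
k!\binom Tk=\sum_{\sigma\in\FS_k}\sgn(\sigma)\,T^{c(\sigma)}.
\end{equation}
Applying it to each factor with $T=m+1$, we get
\[
|\Stab(v)|\,\rho(v)=\sum_{\sigma\in\Stab(v)}\sgn(\sigma)\,(m+1)^{c(\sigma)-1}.
\]
We now exchange the sum and the integral. Writing $\Fix(\sigma)\subset\BC^m$ for the fixed subspace of $\sigma$, we find
\[
\varepsilon(Z)=\frac1{m!}\sum_{\sigma\in\FS_m}\sgn(\sigma)\,(m+1)^{c(\sigma)-1}\sum_{D\in\CD_{q,q'}}\chi\bigl(\{v\in\Fix(\sigma)\mid D\cdot v\ne1\}\bigr).
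\]
If the linear form $D$ vanishes on $\Fix(\sigma)$, the last set is a vector space, and its Euler characteristic is $1$. Otherwise it is the complement of an affine hyperplane in a vector space, and its Euler characteristic is $0$. Finally, $D$ vanishes on $\Fix(\sigma)$ if and only if it adds up to zero on each cycle of $\sigma$. By \eqref{eq:N}, the inner sum is $N_w(\sigma)$.
\end{proof}

By \eqref{eq:stirling}, the formula also holds for the empty subscheme, for which $w=0$ and $\varepsilon=1$.

\begin{remark}
The same values occur on the Quot schemes $\Quot_{\BA^3}(\OO^{\oplus r},n)$ of the open problem in \cite{GR}. Consider a quotient $\OO^{\oplus r}\to\OO_Z$, where $Z$ is a fat point. One of the $r$ sections generates $\OO_Z$, and the locus where that section generates is a vector bundle of rank $(r-1)n$ over $H_n$. So the Behrend function of the Quot scheme equals $(-1)^{rn}\varepsilon(Z)$ at this quotient.
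\end{remark}

\section{Examples, asymptotics and the generating series}\label{sec:applications}

\subsection{Examples}

\begin{example}\label{ex:12}
Up to renaming the variables, the counterexample of \cite{GGGL} is the ideal
\[
\bigl((x)+(y,z)^2\bigr)^2+(xy-z^3)
\]
of colength $12$. It defines the staircase with $m=3$, $q=(2,2)$ and $q'=(1,1,1,1)$. Thus $w=(6,0)$ and $V_w=(\BC^3)^{\otimes6}$. On the identity, on a transposition and on a $3$-cycle, $N_w$ takes the values $90$, $240$ and $729$ respectively. Therefore
\[
\varepsilon=\tfrac16\,(16\cdot90-3\cdot4\cdot240+2\cdot729)=3,
\]
in agreement with \cite{Jia}.
\end{example}

\begin{example}
Take $m=5$, $q=(2,2,2)$ and $q'=(3,3)$. The ideal is
\[
(xy-z^5,\ z^6,\ xz^4,\ x^2z^2,\ x^3,\ yz^3,\ y^2),
\]
of colength $15$, and $V_w=(\Lambda^3\BC^5)^{\otimes5}$. The table lists the value of $N_w$ on each conjugacy class, with the total coefficient of that class in Theorem \ref{thm:main}.
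\[
\begin{array}{c|ccccccc}
\text{cycle type}&(5)&(4,1)&(3,2)&(3,1^2)&(2^2,1)&(2,1^3)&(1^5)\\ \hline
N_w&100000&34560&29430&12420&11120&4740&2040\\
\text{coefficient}&1/5&-3/2&-1&6&9/2&-18&54/5
\end{array}
\]
The sum is $\varepsilon=2$, so $\nu_{H_{15}}=-2$ at this point.
\end{example}

\begin{example}
Suppose that a fat point with ideal $I$ lies on no surface of type $A$. Then $I\subset\mm^2$, and the quadratic parts of the elements of $I$ are all multiples of the square of one linear form. So its length is at least $9$. If the length is $9$, then $I$ is the monomial ideal $(z^2)+\mm^3$ in suitable coordinates, and $\varepsilon=1$ by \cite{BF}. Hence Theorem \ref{thm:main} determines the Behrend function at every point of $H_n$ for $n\le9$.
\end{example}

\subsection{Large syzygy types}

\begin{theorem}\label{thm:asym}
Fix $m\ge2$, and let $Z$ range over the fat points lying on an $A_{m-1}$ surface. Every $w\in\BZ_{\ge0}^{m-1}$ with $m\mid\sum_iiw_i$ occurs as the syzygy type of some $Z$, and
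\[
\frac{\varepsilon(Z)}{\dim V_w}\longrightarrow\frac{(-1)^{m-1}}m\qquad\text{as }\sum_iw_i\to\infty.
\]
\end{theorem}

\begin{proof}
The first claim is part of Lemma \ref{lem:syzygies}. If $\sigma$ is an $m$-cycle, then $N_w(\sigma)=\dim V_w$. The $(m-1)!$ such cycles contribute $(-1)^{m-1}\dim V_w/m$ to the formula of Theorem \ref{thm:main}.

Any other $\sigma$ has a cycle $C$ with $0<|C|<m$. For each $i$, choose $w_i$ subsets $S\subset\{1,\dots,m\}$ of size $i$, uniformly and independently at random. Then $N_w(\sigma)/\dim V_w$ is at most the probability that the sum of all the numbers $|S\cap C|$ takes one prescribed value. Each of these random variables is nonconstant, and its law depends only on $i$. Condition on the subsets of all sizes except one for which $w_i$ is maximal. What remains is a sum of $w_i$ independent copies of one of finitely many nonconstant bounded variables. By the central limit theorem, its largest point mass tends to $0$ as $w_i\to\infty$. Hence $N_w(\sigma)/\dim V_w\to0$.
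\end{proof}

Since $\dim V_w=\prod_i\binom mi^{w_i}$ tends to infinity with $\sum_iw_i$, Theorem \ref{thm:B} follows.

\subsection{The generating series}
For $\sigma\in\FS_m$ with cycle lengths $\ell_1,\dots,\ell_r$, put $\Theta_\sigma=\Theta_{\ell_1}\cdots\Theta_{\ell_r}$.

\begin{theorem}\label{thm:theta}
For every $m\ge1$, one has
\[
\sum_{n\ge0}\chi\bigl(\Hilb^n(X_m),\nu_{H_n}\bigr)(-t)^n
=\prod_{a\ge1}\frac1{(1-t^a)^{m}}\cdot\frac1{m!}\sum_{\sigma\in\FS_m}\sgn(\sigma)\,(m+1)^{c(\sigma)-1}\,\Theta_\sigma(t).
\]
\end{theorem}

\begin{proof}
The torus of $X_m$ acts linearly on $\BA^3$. So it acts on $H_n$, preserving both $\nu_{H_n}$ and $\Hilb^n(X_m)$. Only fixed points contribute to the weighted Euler characteristic, and the fixed points in $\Hilb^n(X_m)$ are the staircases. The left hand side is therefore $\sum_{q,q'}\varepsilon(Z_{q,q'})\,t^n$, with $n$ given by \eqref{eq:length}.

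By Theorem \ref{thm:main}, it is enough to compute $\sum_{q,q'}N_w(\sigma)\,t^n$ for each $\sigma$. By \eqref{eq:N}, this is the sum of
\[
t^{\sum_a(a-\frac12)(|S_a|+|S'_a|)}
\]
over all sequences of subsets $S_a,S'_a\subset\{1,\dots,m\}$, almost all empty, for which the vector \eqref{eq:D} adds up to zero on each cycle of $\sigma$. This last condition already forces $\sum_a|S_a|=\sum_a|S'_a|$.

The choices of the sets containing $j$ are independent for different $j$. If a variable $\zeta$ records $D_j$, the generating function of these choices is given by Jacobi's triple product identity,
\[
\prod_{a\ge1}(1+\zeta t^{a-\frac12})(1+\zeta^{-1}t^{a-\frac12})=\prod_{a\ge1}\frac1{1-t^a}\cdot\sum_{d\in\BZ}\zeta^dt^{d^2/2}.
\]
Taking the product over $j$ and imposing the condition on each cycle, we obtain $\Theta_\sigma(t)\prod_a(1-t^a)^{-m}$, as required.
\end{proof}

Theorem \ref{thm:C} is the same identity, rewritten by the exponential formula for cycle indices.

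\begin{example}
For the quadric cone, the series is
\[
\frac{1-\sum_{k\ge1}t^{k^2}}{\prod_{a\ge1}(1-t^a)^2}=1+t+3t^2+5t^3+9t^4+\cdots.
\]
The unweighted series \cite{GNS} has the same denominator, and its numerator is $\sum_{k\in\BZ}\xi^kt^{k^2}$, where $\xi$ is a primitive cube root of unity. The two series first differ in degree $9$, where the difference is $3$. This is accounted for by the ideal $(xy-z^2)+\mm^3$, at which $\varepsilon=-2$.
\end{example}

\section{Some difficulties in types $D$ and $E$}\label{sec:DE}

Section \ref{sec:linkage} applies to any Kleinian surface singularity. The value $\varepsilon(Z)$ depends only on the multiplicities $w$ of the nonfree indecomposable summands of the second syzygy module of $\OO_Z$. By the McKay correspondence, these are indexed by the vertices of the Dynkin diagram.

Section \ref{sec:staircases}, on the other hand, needs a one-parameter group that preserves both the surface and the volume form of $\BA^3$. Surfaces of types $D$ and $E$ have no such subgroup $\BC^\times$, and we have no proof of a formula in these cases. Still, each ingredient of Theorem \ref{thm:A} makes sense for all root systems of type $ADE$, which leads to the following question.

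\begin{openproblem}
Let $Z$ be a fat point on a Kleinian surface. Let $\mathfrak h$, $\mathcal W$ and $h$ be the Cartan subalgebra, the Weyl group and the Coxeter number of the corresponding simple Lie algebra. Let $V_w$ be the representation on the total homology of the Nakajima quiver varieties with framing $w$, as in \cite{Nak}. For $\sigma\in\mathcal W$, let $N_w(\sigma)$ count, with multiplicity, the weights of $V_w$ that vanish on the fixed space $\mathfrak h^\sigma$. Is it true that
\[
\varepsilon(Z)=\frac1{|\mathcal W|}\sum_{\sigma\in\mathcal W}\det(\sigma)\,(h+1)^{\dim\mathfrak h^\sigma}N_w(\sigma)\,?
\]
\end{openproblem}

\end{document}
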